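\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Zent}{Z}
\DeclareMathOperator{\Mat}{M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Primitive locally nilpotent linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossmann determined which finite nilpotent groups occur as primitive linear groups over a given number field. We remove the finiteness assumption. For every finitely generated field $K$ and every $d$, we determine all locally nilpotent groups that embed in $\GL_d(K)$ as primitive subgroups. If such a group is infinite, its possible degrees are exactly the multiples of one explicit integer. Over an arbitrary field, we list the periodic groups that occur, and we parametrise all primitive locally nilpotent linear groups up to similarity.
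\end{abstract}

\section{Introduction}

An irreducible group $G\le\GL(V)$ of finite degree over a field $K$ is \textbf{primitive} if $V$ is not induced from a proper subgroup of $G$. Over an algebraically closed field, a primitive nilpotent group has degree $1$. Over other fields, the supply of such groups is governed by the arithmetic of $K$.

\paragraph{Previous work: finite groups.}
The abelian normal subgroups of a primitive finite nilpotent group are cyclic. Finite nilpotent groups with this property, called ANC groups in \cite{Ros11,Ros15}, were described by Roquette \cite{Roq}. Detinko and Flannery \cite{DF04} classified the primitive ones over finite fields. Rossmann gave a primitivity test over various fields of characteristic zero \cite{Ros11}. He then determined which ANC groups are primitive over a given number field \cite[Cor.~6.2, Thm~6.3]{Ros15} and showed that each has only one primitive realisation up to similarity.

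\paragraph{Previous work: infinite groups.}
The theory of locally nilpotent linear groups goes back to Suprunenko \cite[Ch.~VII]{Sup} and has concentrated on maximal groups. Konyukh \cite{Kon} classified the maximal irreducible ones over an arbitrary field, and Detinko and Flannery \cite{DF05} listed them explicitly in prime degree. As pointed out at the end of \cite[\S2]{DF05}, such results do not readily carry over to groups that are not maximal or not absolutely irreducible. Rossmann's thesis \cite{thesis} gives an irreducibility test for infinite nilpotent groups over number fields, while its primitivity test concerns finite groups.

\paragraph{Results.}
Let $K$ be a number field or, more generally, an infinite finitely generated field. Let $G$ be an infinite locally nilpotent group with torsion subgroup $T$. Our main result, Theorem~\ref{thm:main}, states that $G$ is isomorphic to a primitive subgroup of $\GL_d(K)$ if and only if the following conditions hold.
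\begin{itemize}
\item $G$ is abelian-by-finite, $T$ is finite, and $G/T$ is a countable free abelian group.
\item Every finite abelian normal subgroup of $G$ is cyclic. If $C$ is a maximal one and $n=|C|$, then $\chr K\nmid n$, and the image of $G$ in $\Aut(C)=(\Z/n\Z)^\times$ lies in $\Gal(K(\zeta_n)/K)$.
\item $d$ is a multiple of
\[
d_K(G)=|K(\zeta_n):K|\cdot\lcm(e,s).
\]
Here $e^2$ is the index of the centre in $\Cent_G(C)$, and $s\in\{1,2\}$ is a Schur index, which equals $1$ unless the Sylow $2$-subgroup of $T$ is quaternion.
\end{itemize}
In each of these degrees there are infinitely many conjugacy classes of primitive copies of $G$. The same criterion holds for infinite finitely generated nilpotent groups over every Hilbertian field (Theorem~\ref{thm:hilb}).

Two further results place no restriction on the field. Theorem~\ref{thm:periodic} lists the primitive periodic locally nilpotent groups, finite or not. It contains the characterisation in \cite{Ros15}, and together with Theorem~\ref{thm:main} it covers all locally nilpotent groups over all finitely generated fields. Theorem~\ref{thm:param} parametrises all primitive locally nilpotent linear groups up to similarity. Its conditions involve division algebras, which we do not evaluate for non-periodic groups over a general field. Some hypothesis on $K$ is needed for the explicit criterion above: it fails over $\ell$-adic fields, see \S\ref{ss:heis}.

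The series $G\ge\Cent_G(G')\ge G'$ and the interpretation of its top factor as a Galois group are taken from \cite[\S2]{Kon}; see also \cite[\S2.2]{DF05}. Simple algebras spanned by nilpotent groups have been studied in \cite{Zal,AS}, among others. Our main work lies in the existence proof in \S\ref{s:nonper}. There we construct a representation of the least possible degree and then deform it into a primitive one without changing the Brauer class of its enveloping algebra.

\subsection*{\textit{Notation}}
Groups act on the right, and $[x,y]=x^{-1}x^y$. Modules are finite-dimensional. The order $n$ of a periodic locally cyclic group is a supernatural number $\prod p^{\nu_p(n)}$, and its automorphism group is canonically $U(n)=\varprojlim_{k\mid n}(\Z/k\Z)^\times$. If $\chr K\nmid n$, then $\mu_n\le\bar K^\times$ is the group of roots of unity of order dividing $n$, and $K_n=K(\mu_n)$. We regard $\Gal(K_n/K)$ as a subgroup of $U(n)$. Fixed fields are indicated by superscripts. Countable sets may be finite.

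\section{Background}\label{s:back}

\paragraph{Locally nilpotent groups.}
The elements of finite order of a locally nilpotent group form a subgroup $T$, which is the direct product of its Sylow subgroups $T_p$. We write $T_{p'}$ for the product of the factors other than $T_p$. Roots are unique in a torsion-free locally nilpotent group, so such a group is abelian if it is abelian-by-finite. Subgroups of prime index are normal, and every proper subgroup of finite index lies in one.

If $G$ is locally nilpotent with an abelian normal subgroup $M$ of finite index, then every normal subgroup $X\ne1$ meets $\Zent(G)$ non-trivially. Indeed, $\Cent_X(M)\ne1$, since $X\cap M\neq 1$ or $[X,M]=1$. Let $Y$ be generated by a non-trivial element of $\Cent_X(M)$ and a transversal for $M$. As $Y$ is nilpotent, $1\neq\Cent_X(M)\cap\Zent(Y)\le\Zent(G)$.

Suppose that a locally cyclic $2$-group $X$ of order at least $4$ has index $2$ in $\langle X,g\rangle$ and is inverted by $g$. We call $\langle X,g\rangle$ \textbf{dihedral} if $g^2=1$ and \textbf{quaternion} if $g^2$ is the involution of $X$. These groups may be infinite.

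\paragraph{Linear groups.}
An irreducible locally nilpotent linear group is abelian-by-finite, by theorems of Zassenhaus and Mal'cev \cite[Ch.~3]{Weh}. It is imprimitive if and only if its natural module is induced from a subgroup of prime index. By Clifford's theorem, an abelian normal subgroup $X$ of a primitive group spans a field $K[X]$. Two linear groups are \textbf{similar} if they are conjugate under an isomorphism of the underlying spaces.

\paragraph{Brauer groups.}
If $A$ is a central simple algebra, then its simple module has dimension $\deg A\cdot\ind A$ over the centre. In characteristic different from $2$, the quaternion algebra $(-1,-1)_F$ splits if and only if $-1$ is a sum of two squares in $F$. This property is unaffected by extensions of odd degree. We need the following standard consequence of Faddeev's exact sequence.

\begin{lemma}\label{lem:faddeev}
Let $\mathcal R$ be an Azumaya algebra over $F[t,t^{-1}]$ of degree not divisible by $\chr F$. Suppose that its fibre at $t=1$ splits. Then there is a finite cyclic extension $P/F$ such that the fibre at $t=a$ splits whenever $a\in F^\times$ is a norm from $P$.
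\end{lemma}
\begin{proof}
The class of $\mathcal R$ in $\Br F(t)$ has trivial residue at all closed points of the affine line other than $0$. After subtracting the class of a suitable cyclic algebra $(P/F,\sigma,t)$, the residue at $0$ vanishes too. A class of order prime to the characteristic without residues on the affine line comes from $\Br F$ \cite[\S\S6.4, 6.9]{GS}. Since $\Br F[t,t^{-1}]\to\Br F(t)$ is injective \cite[Thm~7.2]{AG}, we obtain $[\mathcal R]=[(P/F,\sigma,t)]+\beta$ in $\Br F[t,t^{-1}]$ with $\beta\in\Br F$. Setting $t=1$ gives $\beta=0$. The fibre at $a$ is therefore equivalent to $(P/F,\sigma,a)$.
\end{proof}

\paragraph{Hilbertian fields.}
Let $F$ be Hilbertian and let $L/F$ be finite and separable. Then $L$ is Hilbertian. Moreover, given finitely many absolutely irreducible $f_i\in F[X,Y]$ that are separable and of positive degree in $X$, there is $y\in F$ such that all $f_i(X,y)$ are irreducible over $L$ \cite[Cor.~12.2.3]{FJ}. A Hilbertian field is not algebraic over a finite field. Infinite finitely generated fields are Hilbertian \cite[Thm~13.4.2]{FJ}. The multiplicative group of a finitely generated field is the product of a finite group and a countable free abelian group \cite{May72}.

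\section{Generalised ANC groups}\label{s:anc}

By a \textbf{generalised ANC group} we mean a locally nilpotent, abelian-by-finite group whose periodic abelian normal subgroups are all locally cyclic. By \S\ref{s:back}, every primitive locally nilpotent linear group is of this kind.

Let $G$ be a generalised ANC group. The following notation is used in the rest of the article. We let $T$ be the torsion subgroup of $G$, choose a maximal periodic abelian normal subgroup $C$, and write $n=|C|$. The image of $G$ in $\Aut(C)=U(n)$ is denoted by $\Gamma$. The next result extends Roquette's description of the finite case.

\begin{prop}\label{prop:anc}\leavevmode
\begin{enumerate}
\item $G'\le C=\Cent_T(C)$.
\item $\Gamma$ is finite, and its Sylow subgroup $\Gamma_p$ centralises $C_{p'}$ for each prime $p$.
\item Either $T=C$, or $|T:C|=2$ and $T_2$ is dihedral, semidihedral, or quaternion.
\item If $X$ is a periodic abelian normal subgroup of $G$, then $|X|$ divides $n$, and the image of $G$ in $\Aut(X)$ is the image of $\Gamma$ in $U(|X|)$.
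\end{enumerate}
\end{prop}
\begin{proof}
(i) If $\Cent_T(C)>C$, then $\Cent_T(C)/C$ contains a non-trivial central element $xC$ of $G/C$. The group $\langle x,C\rangle$ then contradicts the maximality of $C$. As $G/T$ and $\Gamma$ are abelian, $G'\le\Cent_T(C)$.

(ii) An abelian subgroup of finite index of $G$ centralises a subgroup of finite index of $C$. Only finitely many automorphisms of $C$ centralise the latter, so $\Gamma$ is finite. By local nilpotence, $G$ acts as a $p$-group on each finite subgroup of $C_p$. This gives the second claim.

(iii) By (i), $T_p/C_p$ is a finite $p$-group of automorphisms of $C_p$. Write $|C_p|=p^j$. Suppose that $2\le j<\infty$, that $p^j\ne4$, and that some $x\in T_p$ acts as $1+p^{j-1}$. Then $\langle x,C_p\rangle$ is the modular group of order $p^{j+1}$ \cite[5.3.4]{Rob}. It is normal in $G$, being a Sylow subgroup of $\langle x,C\rangle\ge G'$. Its elements of order dividing $p$ form a non-cyclic group of order $p^2$, which is impossible. The only remaining non-trivial finite $p$-subgroups of $U(p^j)$ occur for $p=2$. They are generated by $-1$ or, if $3\le j<\infty$, by $-1+2^{j-1}$. These yield the groups listed.

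(iv) We may assume that $X\not\le C$. Then $X$ contains some $g\in T_2\setminus C$ and hence also $[C_2,g]=C_2^2$. Since $X$ is abelian, $|C_2|=4$. Thus $X_2$ is cyclic of order $4$, and $T_2$ induces inversion on it, as it does on $C_2$. As $X_{2'}\le C$, the claim follows.
\end{proof}

If $T\ne C$, we let $\iota\in\Gamma$ be the involution induced by $T$. It inverts the elements of order $4$ of $C$. Put
\[
N_0=\Cent_G(C),\qquad N=\Cent_G(G'),\qquad B=\Zent(N),\qquad e=|N_0:\Zent(N_0)|^{1/2}.
\]
Then $N_0\le N$ and $G'\le B$.

\begin{lemma}\label{lem:delta}
The number $e$ is an integer. Every maximal abelian subgroup $M$ of $N_0$ contains $B$ and has index $e$ in $N_0$. Moreover,
\[
\delta:=|G:M|=|\Gamma|\,e=|G:N|\cdot|N:B|^{1/2}.
\]
If a prime $p$ divides $\delta$, then $G'$ contains an element of order $p$ which is central in $G$.
\end{lemma}
\begin{proof}
Let $Y$ be $N$ or $N_0$. Then $G'$ is central in $Y$. If $Y_1$ is an abelian normal subgroup of finite index of $Y$, then commutation maps $Y_1$ to the finite group $\Hom(Y/Y_1,G')$ with kernel in $\Zent(Y)$. Hence $Y/\Zent(Y)$ is finite. Commutation is a non-degenerate alternating pairing on this group with values in a cyclic group. It follows that each maximal abelian subgroup of $Y$ has index $|Y:\Zent(Y)|^{1/2}$.

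As $C\le M$, we have $\Cent_G(M)=M$. So $M$ is also maximal abelian in $N$, which proves all but the last claim. If $p$ divides $|N:B|$, then $G'_p\ne1$ by non-degeneracy. If $p$ divides $|G:N|$, then $G'_p\ne1$ by Proposition~\ref{prop:anc}(ii). Finally, a normal subgroup of order $p$ is central.
\end{proof}

By Proposition~\ref{prop:anc}(iv) and its proof, $n$, $\Gamma$, and $\iota$ do not depend on the choice of $C$. By Lemma~\ref{lem:delta}, neither does $e$.

We say that $G$ is \textbf{compatible} with a field $K$ if
\[
\chr K\nmid n,\qquad |K_n:K|<\infty,\qquad\text{and}\qquad \Gamma\le\Gal(K_n/K).
\]
In that case, let $s=2$ if $T_2$ is quaternion and $-1$ is not a sum of two squares in $K_n^\iota$, and let $s=1$ otherwise. Define
\[
d_K(G)=|K_n:K|\cdot\lcm(e,s).
\]

\section{Characterising primitivity over arbitrary fields}\label{s:param}

Let $K$ be any field and let $G$ be a generalised ANC group. For a homomorphism $\lambda\colon B\to\bar K^\times$, let $L=K(\lambda(B))$ and let $I$ be the kernel of the induced map $KB\to L$. We call $\lambda$ \textbf{admissible} over $K$ if it is injective on $G'$, the extension $L/K$ is finite, and $I$ is $G$-invariant. For such a $\lambda$, we form the crossed product
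\[
A=A(\lambda)=KG/(I\cdot KG)=\bigoplus_{g\in G/B}Lg.
\]
The group $G$ acts on $L$ with kernel $N$. Put $F=L^G$. Then $\Gal(L/F)=G/N$ acts faithfully on $\lambda(G')$, so that
\begin{equation}\label{eq:L}
L=F(\lambda(G')).
\end{equation}

\begin{lemma}\label{lem:simple}
Let $G'\le H\le G$ with $HB=G$. Let $A_H$ be the $K$-span of $H$ in $A$, let $L_H=K(\lambda(H\cap B))$, and let $F_H=L_H^G$. Then $A_H$ is central simple of degree $\delta$ over $F_H$. In particular, $A$ is central simple of degree $\delta$ over $F$. Moreover, $A\cong A_H\otimes_{F_H}F$ and $|F:F_H|=|L:L_H|$.
\end{lemma}
\begin{proof}
We have $A_H=\bigoplus L_Hh$, where $h$ runs over a transversal for $H\cap B$ in $H$. Conjugation by $y\in H\cap N$ acts on $L_Hh$ as right multiplication by $\lambda([h,y])$. If $h$ centralises $H\cap N$, then $h\in N$ because $G'\le H\cap N$, and then $h\in B$ because $N=(H\cap N)B$. So the centraliser of $H\cap N$ in $A_H$ is $L_H$, and the centre of $A_H$ is $F_H$.

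In a non-zero ideal, choose a non-zero element $a$ of minimal support, normalised so that its component in $L_H$ is $1$. For $y\in H\cap N$, the element $a^y-a$ has smaller support and thus vanishes. Hence $a=1$, and $A_H$ is simple. Since $|L_H:F_H|=|G:N|$, its dimension over $F_H$ is $|G:N||G:B|=\delta^2$. The remaining claims follow by comparing dimensions.
\end{proof}

Let $V(\lambda)$ be the simple $A$-module and put $D=\End_A(V(\lambda))$. The kernel of the action of $G$ on $V(\lambda)$ is $\ker\lambda$.

Suppose that $H\ge B$ has prime index $p$ in $G$. Then $p\mid\delta$, so $F$ contains a primitive $p$th root of unity by Lemma~\ref{lem:delta}. Choose a homomorphism $\psi\colon G\to F^\times$ with kernel $H$. The rule $g\mapsto\psi(g)g$ defines an $F$-automorphism of $A$. By the Skolem--Noether theorem, there is $z_H\in A^\times$ with
\[
z_H^{-1}gz_H=\psi(g)g\qquad(g\in G).
\]
Put $a_H=z_H^p\in F^\times$.

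\begin{thm}\label{thm:param}
Let $K$ be a field and let $G$ be a generalised ANC group.
\begin{enumerate}
\item For admissible $\lambda$, the module $V(\lambda)$ is primitive if and only if the following hold for every prime $p$ and every subgroup $H$ of index $p$.
\begin{itemize}
\item[\textup{(P1)}] If $B\le H$, then $a_H$ is not a $p$th power in $D$.
\item[\textup{(P2)}] If $B\not\le H$, then $|L:L_H|\ne p$ or $\ind A_H\ne\ind A$.
\end{itemize}
\item Via $\lambda\mapsto V(\lambda)$, the similarity classes of primitive linear groups over $K$ isomorphic to $G$ correspond bijectively to the $\Aut(G)\times\Aut(\bar K/K)$-orbits of injective admissible $\lambda$ satisfying \textup{(P1)} and \textup{(P2)}.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We decide when $V=V(\lambda)$ is induced from $H$.

Let $B\le H$. We claim that $V$ is induced from $H$ if and only if there is $w\in\End_F(V)$ with $w^p=1$ and $w^{-1}gw=\psi(g)g$ for all $g\in G$. Given $w$, its $p$ eigenspaces are permuted transitively by $G$ with stabiliser $H$. Conversely, let $V=\bigoplus_{g\in G/H}Wg$ for an $H$-submodule $W$. The summands are $F$-subspaces since $B$ spans $L$, and we let $w$ act on $Wg$ as $\psi(g)$. This proves the claim. The solutions of $w^{-1}gw=\psi(g)g$ are the elements $w=z_Hy^{-1}$ with $y\in D^\times$, and $w^p=a_Hy^{-p}$. So $V$ is induced from $H$ exactly when (P1) fails.

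Let $B\not\le H$, so that Lemma~\ref{lem:simple} applies. Let $W$ be a simple $A_H$-submodule of $V$. As $V$ is the sum of $p$ translates of $W$, it is induced from $H$ if and only if $\dim_KV=p\dim_KW$. This equation reads
\[
|L:L_H|\cdot\ind A=p\cdot\ind A_H.
\]
Since $|L:L_H|\le p$ and $\ind A\le\ind A_H$, it holds exactly when (P2) fails.

(ii) If $G\le\GL(V)$ is primitive, then $K[B]$ is a field. Embedding it in $\bar K$ gives an injective admissible $\lambda$ with $V\cong V(\lambda)$. The annihilator of $V(\lambda)$ in $KB$ is $I$. Hence $V(\lambda)\cong V(\lambda')$ if and only if $\lambda$ and $\lambda'$ are conjugate under $\Aut(\bar K/K)$. Finally, two faithful modules give similar groups if and only if they differ by an automorphism of $G$.
\end{proof}

For absolutely irreducible groups, the criterion becomes Kummer-theoretic. Compare \cite[Lem.~3.12]{DF05}, which rests on \cite[Lem.~1]{Kon}.

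\begin{cor}\label{cor:kummer}
Suppose that $A(\lambda)\cong\Mat_\delta(K)$. Then $V(\lambda)$ is primitive if and only if
\begin{equation}\label{eq:kummer}
\lambda(x^p)\notin(L^\times)^p\quad\text{whenever $xB\in N/B$ has prime order $p$.}
\end{equation}
\end{cor}
\begin{proof}
For such an $x$, the abelian normal subgroup $\langle x,B\rangle$ spans $L[X]/(X^p-\lambda(x^p))$. If $V(\lambda)$ is primitive, then this algebra is a field and \eqref{eq:kummer} follows.

Conversely, assume \eqref{eq:kummer}. Since $F=K$, we always have $F_H=F$, so (P2) holds. Let $H\ge B$ have prime index $p$ and write $z=z_H$. As $z$ centralises $L$, it lies in $\bigoplus_{x\in N/B}Lx$. An element $y\in N$ acts on $Lx$ as multiplication by $\lambda([x,y])$, and these characters of $N$ are distinct for distinct cosets $xB$. Since $z^y=\psi(y)^{-1}z$, we obtain $z=ux$ with $u\in L^\times$ and $x\in N$. From $z^p\in K$, we get $x^p\in B$.

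Suppose that $a_H$ is a $p$th power in $D=K$. If $x\in B$, then $z$ lies in the field $L$. As $\mu_p\subset K$, this forces $z\in K$, although $z$ is not central. If $x\notin B$, then $\lambda(x^p)=a_Hu^{-p}$ contradicts \eqref{eq:kummer}. So (P1) holds.
\end{proof}

\begin{cor}\label{cor:nec}
A primitive locally nilpotent group $G\le\GL_d(K)$ is a generalised ANC group compatible with $K$, and $d_K(G)$ divides $d$.
\end{cor}
\begin{proof}
The group $G$ acts by conjugation on the field $K[C]\cong K_n$, which proves compatibility. The centre $F$ of $K[G]\cong A(\lambda)$ contains $K[C]^G\cong K_n^\Gamma$. Hence $d$ is divisible by $\delta\,|K_n^\Gamma:K|=e\,|K_n:K|$. If $s=2$, then $K[T]$ is the division algebra $(-1,-1)$ over $K_n^\iota$. Its $K$-dimension $2|K_n:K|$ then also divides $d$.
\end{proof}

\section{Periodic groups}\label{s:per}

\begin{thm}\label{thm:periodic}
Let $K$ be any field. A periodic locally nilpotent group $G$ is isomorphic to a primitive linear group over $K$ if and only if the following hold.
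\begin{enumerate}
\item $G$ is a generalised ANC group compatible with $K$, and $s=1$.
\item $|K_n:K_{n/p}|\ne p$ for every odd prime $p$ with $0<\nu_p(n)<\infty$.
\item If $0<\nu_2(n)<\infty$ and $|K_n:K_{n/2}|=2$, then $G_2$ is quaternion, and either $|G_2|=8$ or $-1$ is not a sum of two squares in $K_{n/2}^\iota$.
\end{enumerate}
The linear group then has degree $|K_n:K|$ and is unique up to similarity.
\end{thm}
\begin{proof}
We may assume that $G$ is a generalised ANC group compatible with $K$, and we apply Theorem~\ref{thm:param}. Note that $G_2$ is not dihedral of order $8$. In each of the three cases below, injective homomorphisms $\lambda\colon B\to\bar K^\times$ exist, and they are admissible by compatibility.

\textit{$G$ is abelian.} Then $B=G$ and $A=K_n$. Subgroups of index $p$ exist exactly when $0<\nu_p(n)<\infty$, and (P2) reads $|K_n:K_{n/p}|\ne p$.

\textit{$G_2$ is non-abelian of order greater than $8$.} Then $G'=C_2^2$ and $N=B=C$. Thus $L=K_n$, $F=K_n^\iota$, and $A=(-1,g^2)_F$ for any $g\in G_2\setminus C$. For $H=C$, we may take $z_H=\sqrt{-1}\in L\setminus F$, so that $a_H=-1$. Now $-1$ is a square in $D$ if and only if $A$ does not split. Hence (P1) is equivalent to $s=1$, which we now assume.

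Subgroups $H\ne C$ of index $p$ exist exactly when $0<\nu_p(n)<\infty$. For these, $L_H=K_{n/p}$, and $A_H$ is the algebra $(-1,h^2)$ over $K_{n/p}^\iota$, where $h\in H_2\setminus C$. Extensions of odd degree preserve the index of a quaternion algebra, so (P2) is (ii) for odd $p$. Let $p=2$. If $G_2$ is dihedral or semidihedral, then $h^2=1$ for a suitable $H$. If $G_2$ is quaternion, then $h^2=-1$ for every $H$. So (P2) is (iii).

\textit{$G_2$ is quaternion of order $8$.} Then $N=G$ and $B=\Zent(G)$. Moreover, $L=F=K_{n/2}=K_n^\iota$ and $A=(-1,-1)_F$. The subgroups of index $2$ contain $B$, and we may take $a_H=-1$ for each. Again, (P1) is equivalent to $s=1$. For odd $p$, condition (P2) reads $|K_{n/2}:K_{n/2p}|\ne p$. This is (ii), since $\sqrt{-1}\notin K_{n/2}$.

In all three cases $A$ splits, so the degree is $\delta|F:K|=|K_n:K|$. The injective characters of $B$ form a single $\Aut(B)$-orbit. Every automorphism of $B$ extends to $G$: in the second case, let it fix $g$, and in the third, let it fix $G_2$ pointwise. Uniqueness follows from Theorem~\ref{thm:param}(ii).
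\end{proof}

\begin{rem}
Conditions of this shape for finite groups in characteristic zero appear in \cite{Ros11} and \cite[\S4]{Ros15}. For number fields, they are translated into cyclotomic invariants in \cite[Thm~6.3]{Ros15}. There, the last alternative in (iii) only matters for $|G_2|=16$. Over other fields it matters for every order $2^{j+1}\ge16$.

Indeed, let $P=\Q(\zeta_{2^j}+\zeta_{2^j}^{-1})$, and let $P_1$ be its subfield of index $2$. Let $K$ be the function field of the Severi--Brauer variety of $\mathcal A=(-1,-1)\otimes(P/\Q,\sigma,t)$ over $\Q(t)$. Then $\Q$ is algebraically closed in $K$, and $KP$ splits $(-1,-1)$. By Amitsur's theorem \cite[Thm~5.4.1]{GS}, the kernel of $\Br P_1(t)\to\Br KP_1$ is generated by the class of $\mathcal A$. Over $P_1(t)$, this class has order $2$ and is ramified at $t=0$. So $KP_1$ does not split $(-1,-1)$, and the quaternion group of order $2^{j+1}$ is primitive over $K$.
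\end{rem}

\section{Non-periodic groups}\label{s:nonper}

\begin{thm}\label{thm:main}
Let $K$ be an infinite finitely generated field, for example a number field. An infinite locally nilpotent group $G$ is isomorphic to a primitive subgroup of $\GL_d(K)$ if and only if
\begin{enumerate}
\item $G$ is a generalised ANC group compatible with $K$,
\item $G/T$ is a countable free abelian group, and
\item $d_K(G)$ divides $d$.
\end{enumerate}
In that case, $T$ is finite, and $\GL_d(K)$ has infinitely many conjugacy classes of primitive subgroups isomorphic to $G$.
\end{thm}

We will deduce this from the following.

\begin{thm}\label{thm:hilb}
Let $K$ be Hilbertian. Let $G$ be a generalised ANC group such that $G/T$ is a non-trivial countable free abelian group. Then $G$ is isomorphic to a primitive subgroup of $\GL_d(K)$ if and only if $G$ is compatible with $K$ and $d_K(G)$ divides $d$. There are then infinitely many conjugacy classes of such subgroups.
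\end{thm}

In \S\S\ref{ss:split}--\ref{ss:res}, let $G$ be as in Theorem~\ref{thm:hilb}. A \textbf{split character} over a field $F$ is a homomorphism $\lambda\colon B\to\bar F^\times$ that is admissible over $F$, is injective on $B\cap T$, and satisfies $A(\lambda)\cong\Mat_\delta(F)$. Here $A(\lambda)$ is formed with $F$ as the ground field.

\subsection{Existence of split characters}\label{ss:split}

\begin{prop}\label{prop:split}
Let $F$ be a field with $\chr F\nmid n$ and $\Gal(F_n/F)=\Gamma$. If $T_2$ is quaternion and $e$ is odd, suppose that $-1$ is a sum of two squares in $F_n^\iota$. Then $G$ has a split character over $F$.
\end{prop}

If a free abelian group $\Lambda$ maps to a finite cyclic group, then $\Lambda$ has a basis in which all but at most one element lie in the kernel. To see this, lift the map to $\Lambda\to\Z$ and split off the kernel of the lift.

\begin{lemma}\label{lem:90}
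Let $P$ be a field and let $1\to P^\times\to Y\to\Lambda\to1$ be a group extension with $\Lambda$ free abelian. Suppose that $\Lambda$ acts on $P^\times$ through a finite cyclic group of field automorphisms and that $\Cent_Y(P^\times)$ is abelian. Then the extension splits.
\end{lemma}
\begin{proof}
We may assume that $\Lambda\ne1$. Lift a basis of $\Lambda$ to $y,x_1,x_2,\dotsc\in Y$, where the $x_i$ centralise $P^\times$. Let $y$ act on $P$ with order $f$. The elements $y^f,x_1,x_2,\dotsc$ commute. The norm of $[x_i,y]\in P^\times$ down to the fixed field of $y$ is therefore $[x_i,y^f]=1$. By Hilbert's Theorem~90, we can multiply each $x_i$ by an element of $P^\times$ so that it commutes with $y$. The new elements still commute with each other, and together with $y$ they generate a complement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Put $E=F_n$ and identify $C$ with $\mu_n$. Then $G$ acts on $E$ through $\Gamma$. Let $\Gamma^+\le\Gamma$ be the subgroup fixing all elements of order $4$ of $C$. It is cyclic by Proposition~\ref{prop:anc}(ii). Let $\varepsilon\in U(n)$ invert $C_2$ and centralise $C_{2'}$. If $\Gamma$ is not cyclic, or if $T_2$ is quaternion, then $\varepsilon\in\Gamma$ and
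\begin{equation}\label{eq:gamma}
\Gamma=\langle\varepsilon\rangle\times\Gamma^+.
\end{equation}
We call $G$ \textit{special} if $T_2$ is quaternion and $e$ is even.

\medskip\noindent
\textit{Step 1. There is $H\le G$ such that $HN_0=G$ and $M=H\cap N_0$ is a maximal abelian subgroup of $N_0$. If $G$ is special, we can arrange that $H\cap T=C$.}

Suppose that $\Gamma$ is cyclic and $G$ is not special. Let $h\in G$ induce a generator of $\Gamma$, choose $M$ to contain $h^{|\Gamma|}$, and put $H=\langle M,h\rangle$.

Otherwise, \eqref{eq:gamma} holds. Let $h$ induce a generator of $\Gamma^+$, and put $f=|\Gamma^+|$. Let $g$ induce $\varepsilon$, where we take $g\in T_2$ if $G$ is special. For every $x\in G$, the element $[x,g^2]=[x,g][x,g]^g$ has odd order. Commutation is bilinear on $N_0$, so after replacing $g$ by an odd power, $g^2$ and $h^f$ commute. Choose $M$ to contain both. If $G$ is special, choose $x_0M\in N_0/M$ of order $2$; otherwise, let $x_0=1$. Put $H=\langle M,x_0g,h\rangle$. As $G/M$ is abelian, $|H:M|\le2f$. Hence $H/M$ maps isomorphically onto $\Gamma$, which gives the first claim. If $G$ is special, then $x_0\notin H$. Thus $g\notin H$ and $H\cap T=C$.

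\medskip\noindent
\textit{Step 2. There is a crossed homomorphism $c\colon H\to E^\times$ that is the identity on $C$.}

Let $\pi$ be one of the sets of primes $2$ and $2'$, and let $\pi'$ be the other. It suffices to find a crossed homomorphism that is the identity on $C_\pi$ and trivial on $C_{\pi'}$, for we can then multiply the two. Let $\bar H=H/(H\cap T_{\pi'})$ and $P=F(C_\pi)$. Pushing out along $C_\pi\to P^\times$ gives an extension
\[
1\to P^\times\to Y\to\Lambda\to1,\qquad\Lambda=\bar H/C_\pi,
\]
in which $\Lambda$ acts on $P$ through $\Gamma_\pi$. If it splits, then the resulting projection $Y\to P^\times$ yields the required map.

The group $\Cent_{\bar H}(C_\pi)$ has a central $\pi$-group as its derived subgroup. It also has an abelian normal subgroup of finite $\pi'$-index, namely the image of $M$. By bilinearity of commutators, it is abelian. Hence so is $\Cent_Y(P^\times)$.

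If $\pi=2'$, then $\Lambda=H/(H\cap T)$ is free abelian and $\Gamma_\pi$ is cyclic, so Lemma~\ref{lem:90} applies. Let $\pi=2$, so that $\Lambda=H/C$. The lemma applies again if $H\cap T=C$ and $\Gamma_2$ is cyclic. In the two remaining cases, we construct a decomposition $\Lambda=\langle\bar g\rangle\times\Lambda^+$ and a lift $g\in Y$ of $\bar g$ with the following properties:
\begin{itemize}
\item $\Lambda^+$ is free abelian and fixes $\sqrt{-1}\in P$;
\item $g$ has the same order as $\bar g$ and moves $\sqrt{-1}$, and $g^2$ is central in $Y$.
\end{itemize}

Suppose first that $C\ne T\le H$. Let $\bar g$ generate $T/C$, and let $\Lambda^+\cong H/T$ be the stabiliser of $\sqrt{-1}$. If $T_2$ is dihedral or semidihedral, take an involution $g\in T_2\setminus C$. If $T_2$ is quaternion, then $e$ is odd by Step~1. Since $|E^\iota:P^\iota|$ is odd, $-1$ is a sum of two squares in $P^\iota$. Thus $-1=uu^\iota$ for some $u\in P$. For $g_0\in T_2\setminus C$, the element $g=g_0u$ is then an involution.

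Suppose next that $H\cap T=C$ and that $\Gamma_2$ is not cyclic. By \eqref{eq:gamma}, $\Lambda$ has a basis in which all but one element act as $1$ or $\varepsilon$. One of these, $\bar g$, must act as $\varepsilon$. Multiplying the other basis elements by $\bar g$ where necessary, we obtain a basis of a suitable $\Lambda^+$. Any lift $g\in\bar H$ inverts $\bar H'\le C_2$. So $g^2$ is central in $\bar H$ and hence in $Y$.

In both cases, $[x,g][x,g]^g=[x,g^2]=1$ for $x\in Y$. By Hilbert's Theorem~90, every element of $\Lambda^+$ has a lift that commutes with $g$. These lifts form an extension of $\Lambda^+$ by $(P^g)^\times$, and $\Lambda^+$ acts through a quotient of a subgroup of the cyclic group $\Gamma^+$. A lift that centralises $P^g$ also centralises $P=P^g(\sqrt{-1})$. So this extension splits by Lemma~\ref{lem:90}. A complement for it generates, together with $g$, a complement to $P^\times$ in $Y$.

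\medskip\noindent
\textit{Step 3. The restriction $\lambda$ of $c$ to $B$ is a split character.}

Since $B\le M$ acts trivially on $E$, the map $\lambda$ is a homomorphism. It is injective on $B\cap T\le\Cent_T(C)=C$. The identity $c(hk)=c(h)^kc(k)$ gives $\lambda(b^h)=\lambda(b)^h$ for $b\in B$ and $h\in H$. The same holds for $h\in N_0$, which centralises both $B$ and $E$. So $\lambda$ is admissible over $F$, and $A(\lambda)$ has centre $E^\Gamma=F$.

Let $h\in H$ act on $E$ by $v\mapsto v^hc(h)$. This $FH$-module is annihilated by the $G$-invariant ideal $I$ of $FB$. The induced $FG$-module is therefore an $A(\lambda)$-module. Its dimension is $|\Gamma||G:H|=|\Gamma|e=\delta$, so $A(\lambda)$ splits.
\end{proof}

\subsection{Deforming split characters}

The module just constructed is induced from $H$, so it is imprimitive if $e>1$. We now vary $\lambda$ while keeping $A(\lambda)$ split.

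\begin{lemma}\label{lem:family}
Let $\lambda$ be a split character over $F$ and let $\theta\in\Hom(B,\Z)$. There is a finite cyclic extension $P/F$ such that $\lambda_a\colon b\mapsto\lambda(b)a^{\theta(b)}$ is a split character whenever $a\in F^\times$ is a norm from $P$. The characters $\lambda_a$ and $\lambda$ generate the same field $L$.
\end{lemma}
\begin{proof}
The map $\theta$ vanishes on $B\cap T\ge G'$, so it is $G$-invariant. By \eqref{eq:L}, each $\lambda_a$ generates $L$, and it is clearly admissible and injective on $B\cap T$.

Put $R=F[t,t^{-1}]$. The rule $b\mapsto\lambda(b)t^{\theta(b)}$ defines a $G$-equivariant surjection $RB\to L[t,t^{-1}]$. Let $J$ be its kernel. Then
\[
\mathcal R=RG/(J\cdot RG)=\bigoplus_{g\in G/B}L[t,t^{-1}]g
\]
is free of rank $\delta^2$ over $R$, and its fibre at $a\in F^\times$ is $A(\lambda_a)$.

Let $a\in\bar F^\times$. Since $\bar F^\times$ is divisible, the character $a^\theta$ of $B/G'$ extends to a character $\chi$ of $G/G'$. The assignments $t\mapsto a$ and $g\mapsto g\otimes\chi(g)$ annihilate $J$. They map the geometric fibre of $\mathcal R$ at $a$ onto $A(\lambda)\otimes_F\bar F\cong\Mat_\delta(\bar F)$, and this map is bijective by dimension. So $\mathcal R$ is an Azumaya algebra. By Lemma~\ref{lem:delta}, $\chr F\nmid\delta$, and Lemma~\ref{lem:faddeev} applies.
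\end{proof}

\begin{prop}\label{prop:deform}
Let $F$ be a Hilbertian field with which $G$ is compatible. If $G$ has a split character over $F$, then it has one that satisfies \eqref{eq:kummer}.
\end{prop}
\begin{proof}
Let $\lambda_0$ be a split character, with field $L$. For each element of $N/B$ of prime order $p$, choose a representative $x$ and form $x^p$. Let $\Omega\subset B$ be the finite set so obtained. Fix a basis of the free abelian group $B/(B\cap T)$. Let $\theta_1,\dotsc,\theta_r\colon B\to\Z$ be those coordinate functions that do not vanish identically on $\Omega$.

We successively choose $a_1,\dotsc,a_r\in F^\times$ such that $\lambda_j=\lambda_{j-1}a_j^{\theta_j}$ is split and
\begin{equation}\label{eq:indep}
a_j\notin\langle\lambda_0(\Omega),a_1,\dotsc,a_{j-1}\rangle(L^\times)^p\qquad\text{for every prime }p\mid\delta.
\end{equation}
To do so, let $P=F(\omega)$ be the extension that Lemma~\ref{lem:family} provides for $\lambda_{j-1}$ and $\theta_j$. Let $f$ be the minimal polynomial of $\omega$. Since $f$ has simple roots, $X^p-f(Y)$ is absolutely irreducible. Obtain $L'$ from $L$ by adjoining $p$th roots of the generators in \eqref{eq:indep} for all $p\mid\delta$. Then $L'/F$ is finite and separable. Choose $y\in F$ such that $X^p-f(y)$ is irreducible over $L'$ for all $p\mid\delta$. Then $a_j=f(y)$ is the norm of $y-\omega$ and satisfies \eqref{eq:indep}.

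We claim that $\lambda=\lambda_r$ satisfies \eqref{eq:kummer}. Suppose that $xB\in N/B$ has prime order $p$ and that $\lambda(x^p)\in(L^\times)^p$. This condition only depends on the coset $xB$. Taking $x$ to be the chosen representative, \eqref{eq:indep} shows that $p$ divides every $\theta_j(x^p)$. Hence $x^p\in B^p(B\cap T)$, and the coset $xB$ contains an element of finite order. We may thus assume that the order $q$ of $x$ is a power of $p$.

The group $X=\langle x,G'\rangle$ is periodic, abelian, and normal in $G$. As $x\notin B$, some element of $N$ moves $x$, and it centralises $G'$. By compatibility and Proposition~\ref{prop:anc}(iv), there is an element of $\Gal(F_{|X|}/F)$ that fixes $\mu_{|G'|}$ pointwise and moves $\zeta_q$. By \eqref{eq:L}, $L$ contains no root of unity of order $q$. Since $\mu_p\subset F$, we have $q>p$. But then every $p$th root of $\lambda(x^p)$ has order $q$, as $\lambda$ is injective on $B\cap T$. This is a contradiction.
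\end{proof}

\subsection{Restriction of scalars}\label{ss:res}

\begin{prop}\label{prop:twist}
Suppose that $K$ is not algebraic over a finite field, and let $F/K$ be a finite separable extension. Suppose that $G$ has a split character over $F$ satisfying \eqref{eq:kummer}. Put $d=\delta|F:K|$. Then $\GL_d(K)$ has infinitely many conjugacy classes of primitive subgroups isomorphic to $G$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:kummer}, there is a primitive, absolutely irreducible representation $\rho\colon G\to\GL_\delta(F)$ that is injective on $T$. Lift a basis of $G/T$ to $g_1,g_2,\dotsc\in G$. Let $b=g_1^{|G:B|}\in B$ and $z=\prod_{g\in G/N}b^g$. Then $z$ is central in $G$ and lies in $g_1^kT$ for some $k\ge1$. Let $\rho(z)=\gamma\in F^\times$.

There is $\alpha\in F^\times$ such that $(\gamma\alpha^k)^d$ generates $F$ over $K$. Indeed, the $K$-embeddings $F\to\bar K$ are linearly independent linear forms on the $K$-space $F$. So for distinct embeddings $\sigma$ and $\tau$, the expression $\sigma(\gamma\alpha^k)^d-\tau(\gamma\alpha^k)^d$ is a non-zero polynomial in the coordinates of $\alpha$. As $K$ is infinite, these polynomials can be made non-zero simultaneously.

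Let $\chi\colon G/T\to F^\times$ be a character with $\chi(g_1)\in\alpha K^\times$ and $\chi(g_i)\in K^\times$ for $i>1$. Regard $\rho'=\chi\rho$ as a $K$-representation of degree $d$. The scalar $\rho'(z^d)$ generates $F$, so $\rho'$ is irreducible over $K$. Suppose that it is induced from a subgroup $H$ of prime index $p$. Then $p\mid d$, so $z^d\in H$ and the blocks are $F$-subspaces. They are therefore also permuted by $\rho(G)$, a contradiction. Thus $\rho'$ is primitive.

Let $S\le K^\times$ be finitely generated. Since $K^\times$ has infinite torsion-free rank, we can successively choose the $\chi(g_i)$ so that the determinants $\det_K\rho'(g_i)$ are multiplicatively independent modulo $S$. Then $\ker\rho'\le T$, so $\rho'$ is faithful. Moreover, $S\cap\det_K\rho'(G)$ is periodic. Given finitely many groups obtained in this way, let $S$ contain a determinant of infinite order from each of them. The resulting group is conjugate to none of the given ones.
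\end{proof}

For perfect fields, there is a converse, which removes the division algebras from the existence question.

\begin{cor}\label{cor:perfect}
Let $K$ be perfect and not algebraic over a finite field. Then $G$ is isomorphic to a primitive subgroup of $\GL_d(K)$ if and only if $G$ has a split character satisfying \eqref{eq:kummer} over some extension $F/K$ with $d=\delta|F:K|$.
\end{cor}
\begin{proof}
Let $G\le\GL(V)$ be primitive, and let $F$ be a maximal subfield of $\End_{KG}(V)$. Then $V$ is primitive and absolutely irreducible over $F$. Now apply Theorem~\ref{thm:param} and Corollary~\ref{cor:kummer} over $F$. The other implication is Proposition~\ref{prop:twist}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:hilb}}

\begin{proof}[Proof of Theorem~\ref{thm:hilb}]
The conditions are necessary by Corollary~\ref{cor:nec}. Assume that they hold. Write $d=k\,e\,|K_n:K|$ and $K'=K_n^\Gamma$.

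Given a finite separable extension of a Hilbertian field and $m\ge2$, we obtain a separable extension of degree $m$ that is linearly disjoint from it by specialising $X^m-X-Y$. Choose a separable extension $F/K'$ of degree $k$ that is linearly disjoint from $K_n$. If $s=2$ and $e$ is odd, then $k$ is even, and we construct $F$ in two steps. We first adjoin a root of $X^2+y^2+1$, where $y\in K'$ is chosen so that this polynomial is irreducible over $K_n$. We then take a further extension of degree $k/2$ as above. In this case, $-1$ is a sum of two squares in $F$.

In all cases, $F$ is Hilbertian and satisfies the hypotheses of Proposition~\ref{prop:split}. By Propositions~\ref{prop:split} and~\ref{prop:deform}, there is a split character over $F$ satisfying \eqref{eq:kummer}. Since
\[
\delta|F:K|=|\Gamma|\,e\,k\,|K':K|=d,
\]
Proposition~\ref{prop:twist} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
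Let $G\le\GL_d(K)$ be primitive. Corollary~\ref{cor:nec} gives (i) and (iii). The field $K[B]$ is finitely generated, so $B/(B\cap T)$ is a countable free abelian group. The map $g\mapsto g^{|G:B|}$ embeds $G/T$ in it, which gives (ii).

Conversely, assume (i)--(iii). The field $K_n$ is finitely generated, so $n$ is finite. Hence $T$ is finite and $G/T\ne1$. Now apply Theorem~\ref{thm:hilb}.
\end{proof}

\begin{rem}
An abelian extension of a number field, possibly infinite, is Hilbertian \cite[Thm~16.11.3]{FJ}, and its multiplicative group is free modulo torsion \cite{May80}. This class of fields is closed under finite extensions. By the preceding proof, Theorems~\ref{thm:periodic} and~\ref{thm:hilb} therefore also cover all locally nilpotent groups over these fields, for instance over $\Q^{\mathrm{ab}}$.
\end{rem}

\section{Applications}

\subsection{Cyclotomic fields}

The following is the counterpart of \cite[Thm~7.1]{Ros15} for infinite groups.

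\begin{thm}
Let $r\not\equiv2\bmod4$. An infinite locally nilpotent group $G$ is isomorphic to a primitive subgroup of $\GL_d(\Q(\zeta_r))$ if and only if
\begin{enumerate}
\item $G$ is a generalised ANC group, $T$ is finite, and $G/T$ is countable and free abelian,
\item the subgroup of order $\gcd(n,r)$ of $C$ is central in $G$, and
\item $d$ is a multiple of $\lcm(e,s)\,\varphi(n)/\varphi(\gcd(n,r))$.
\end{enumerate}
Let $l$ be the odd part of $\lcm(n,r)$. Then $s=2$ precisely when $T_2$ is quaternion and either $l=1$, or $|T_2|=8$ and $2$ has odd order modulo $l$.
\end{thm}
\begin{proof}
For $K=\Q(\zeta_r)$, the group $\Gal(K_n/K)$ is the kernel of $U(n)\to U(\gcd(n,r))$. So (i)--(iii) restate Theorem~\ref{thm:main}. Let $T_2$ be quaternion of order $2^{j+1}$. Then (ii) forces $r$ to be odd, and $K_n^\iota=\Q(\zeta_{2^j}+\zeta_{2^j}^{-1},\zeta_l)$. In a number field, $-1$ is a sum of two squares if and only if there is no real place and all local degrees above $2$ are even \cite{FGS}. The field $K_n^\iota$ has a real place exactly when $l=1$. Its local degrees above $2$ equal $2^{j-2}$ times the order of $2$ modulo $l$.
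\end{proof}

For example, no dihedral group $\mathrm D_{2^{j+1}}$ with $j\ge3$ is primitive over $\Q$. In contrast, $\mathrm D_{2^{j+1}}\times\Z$ is primitive over $\Q$ in precisely the degrees divisible by $2^{j-1}$. For the quaternion group $\mathrm Q_{2^{j+1}}$ with $j\ge2$, the degrees of $\mathrm Q_{2^{j+1}}\times\Z$ are the multiples of $2^j$.

\subsection{Heisenberg groups}\label{ss:heis}

For $m\ge2$, let
\[
\mathcal H(m)=\langle x,y,c\mid [x,y]=c,\ [c,x]=[c,y]=c^m=1\rangle.
\]
Here $T=C=\langle c\rangle$, $B=\langle x^m,y^m,c\rangle$, $\Gamma=1$, and $n=e=m$. By Theorem~\ref{thm:hilb}, over a Hilbertian field $K$ with $\chr K\nmid m$, the degrees in which $\mathcal H(m)$ is primitive are the multiples of $m\,|K_m:K|$.

Now let $m=p$ be an odd prime, and let $K$ be any field of characteristic zero containing $\mu_p$. For a character $\lambda\colon B\to F^\times$ that is injective on $C$, put $a=\lambda(x^p)$ and $b=\lambda(y^p)$. Then $A(\lambda)$ is a symbol algebra $(a,b)$ of degree $p$, and $\lambda((x^iy^j)^p)=a^ib^j$. By Corollary~\ref{cor:perfect}, $\mathcal H(p)$ is primitive of degree $d$ over $K$ if and only if some extension $F/K$ of degree $d/p$ contains elements $a$ and $b$ that are independent modulo $p$th powers and for which $(a,b)$ splits.

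Take $K=\Q_\ell$ with $\ell\equiv1\bmod p$. For every finite extension $F/K$, the group $F^\times/(F^\times)^p$ has order $p^2$, and the Hilbert symbol is a non-degenerate alternating pairing on it. So no such $a$ and $b$ exist. Thus $\mathcal H(p)$ is compatible with $\Q_\ell$ but is not primitive over it in any degree, and Theorem~\ref{thm:hilb} does not extend to all fields.

\end{document}
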